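\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{theoremintro}{Theorem}
\newtheorem{corollaryintro}[theoremintro]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{problem}[lemma]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{setting}[lemma]{Setting}
\newcommand{\SC}{\mathrm{SC}}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\HS}{\mathcal H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\bd}{\operatorname{bd}}
\newcommand{\cd}{\operatorname{cd}_{\QQ}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\gL}{\Lambda}
\newcommand{\gG}{\Gamma}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title{Denseness of rational subset currents on hyperbolic groups}
\author{Claude}
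\date{Autonomous unpublished manuscript}

\begin{abstract}
Rational subset currents are known to be dense for free groups (Kapovich--Nagnibeda) and for surface groups (Sasaki). In both cases the currents of free quasi-convex subgroups suffice. We prove that on a cubulated hyperbolic group the currents of free quasi-convex subgroups are dense if and only if the $L^2$-Betti numbers of all quasi-convex subgroups vanish in degrees at least two. This gives denseness for closed hyperbolic $3$-manifold groups, hyperbolic free-by-cyclic groups and one-relator groups with torsion. We also answer the general denseness problem in the negative. Denseness fails for every infinite hyperbolic group with property (T), and for some of these groups even the linear span of the rational subset currents is not dense.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Subset currents, introduced by Kapovich and Nagnibeda \cite{KN13}, are to quasi-convex subgroups of a hyperbolic group what geodesic currents are to cyclic subgroups. They form a completion of the set of weighted conjugacy classes of quasi-convex subgroups only if the currents of such subgroups are dense. Sasaki \cite{Sas22} proved this for surface groups and asked whether it holds for every hyperbolic group. He also asked whether free subgroups always suffice.

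In this article we show that both questions have a negative answer, and we determine the cubulated hyperbolic groups for which free subgroups suffice.

\subsection{Background}
Throughout, $G$ is a non-elementary hyperbolic group. Let $\HS(\partial G)$ be the space of closed subsets of $\partial G$ with at least two points. A \emph{subset current} is a $G$-invariant locally finite Borel measure on $\HS(\partial G)$. The space $\SC(G)$ of subset currents carries the weak-$\ast$ topology. An infinite quasi-convex subgroup $H$ with limit set $\gL(H)$ has the counting current
\[ \eta_H=\sum_{gH\in G/H}\delta_{g\gL(H)}, \]
and we put $\eta_H=0$ if $H$ is finite. The currents $c\eta_H$ with $c\geq0$ are called \emph{rational}. They form the set $\SC_r(G)$, and those with $H$ free form the subset $\SC_f(G)$. We say that $G$ has the \emph{denseness property} if $\SC_r(G)$ is dense, and the \emph{free denseness property} if $\SC_f(G)$ is dense.

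Free groups have the free denseness property by \cite[Theorem 5.8]{KN13}; see also \cite{Kap17}. Surface groups have it by \cite[Subsection 8.3]{Sas22}. As far as we know, these groups and their finite extensions were the only known cases; compare the recent account in \cite{Kap26}. Problem 2.12 of \cite{Sas22} asks whether the denseness property always holds. Whether the cone $\Span(\SC_r(G))$ generated by $\SC_r(G)$ is dense, and whether $\SC_r(G)$ is dense in this cone, are also left open there. The problem which closes \cite{Sas22} is equivalent to asking whether the free denseness property always holds.

\subsection{Main results}
A group is \emph{cubulated} if it acts properly and cocompactly on a CAT(0) cube complex. We write $b_i^{(2)}$ for the $i$-th $L^2$-Betti number.

\begin{theoremintro}\label{thm:main}
For a non-elementary cubulated hyperbolic group $G$ the following are equivalent:
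\begin{enumerate}
\item $G$ has the free denseness property;
\item $b_i^{(2)}(P)=0$ for every quasi-convex subgroup $P\leq G$ and every $i\geq2$.
\end{enumerate}
\end{theoremintro}

\begin{corollaryintro}\label{cor:examples}
The non-elementary groups in the following list have the free denseness property, and hence the denseness property:
\begin{enumerate}
\item convex-cocompact subgroups of $\mathrm{Isom}(\mathbb H^3)$, in particular fundamental groups of closed hyperbolic $3$-manifolds;
\item hyperbolic groups of the form $F_n\rtimes\Z$;
\item hyperbolic limit groups and one-relator groups with torsion.
\end{enumerate}
If $G$ is cubulated and $\cd G\leq2$, then $G$ has the free denseness property if and only if $b_2^{(2)}(G)=0$.
\end{corollaryintro}

According to the preprint \cite{OAI26}, all hyperbolic one-relator groups are virtually compact special and virtually free-by-cyclic. Granting this, our proof covers them as well.

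Theorem \ref{thm:main} rests on a criterion which needs no cubulation. It says that one only has to approximate the single current $\eta_G=\delta_{\partial G}$. This possibility was suggested in a remark in \cite[Subsection 8.2]{Sas22}.

\begin{theoremintro}\label{thm:criterion}
For a non-elementary hyperbolic group $G$ the following are equivalent:
\begin{enumerate}
\item $G$ has the free denseness property;
\item $\eta_G$ belongs to the closure of $\SC_f(G)$;
\item $G$ has F{\o}lner models, that is, there are uniformly quasi-convex subsets of $G$ with finite quotient by a free subgroup and with arbitrarily small proportion of boundary points (Definition \ref{def:model}).
\end{enumerate}
These conditions imply that $b_i^{(2)}(P)=0$ for every quasi-convex $P\leq G$ and every $i\geq2$.
\end{theoremintro}

For example, the free denseness property fails for closed hyperbolic $4$-manifold groups. The next theorem shows that allowing all quasi-convex subgroups does not always help.

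\begin{theoremintro}\label{thm:T}
Let $G$ be a non-elementary hyperbolic group.
\begin{enumerate}
\item If $G$ has property \textup{(T)} and $g\in G$ has infinite order, then $\eta_G+\eta_{\langle g\rangle}$ is not a limit of rational subset currents.
\item Suppose that $G$ has a quasi-convex subgroup of infinite index which is residually finite, has property \textup{(T)}, and has a finite-dimensional unitary representation with infinite image. Then $\Span(\SC_r(G))$ is not dense in $\SC(G)$.
\end{enumerate}
Both parts apply to suitable cocompact lattices in $\mathrm{Sp}(n,1)$ for every $n\geq3$.
\end{theoremintro}

We indicate the origin of the ideas. Realizing integer solutions of matching equations by finite actions of free groups goes back to Bowen (see \cite{Bow09}), and is used for subset currents in \cite{Kap17,Sas22}. Our way of attaching loops is a uniform version of the last step of Sasaki's proof. Bowen \cite{Bow09,Bow15} found free Kleinian groups with small Cheeger constant, and showed that $L^2$-Betti numbers obstruct this in higher even dimensions. Lemma \ref{lem:L2} is a discrete form of his obstruction.

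Li and Wise \cite{LW20} constructed, in special groups, quasi-convex subgroups of infinite index with almost maximal growth. We need subgroups which are free and whose whole convex core has small boundary. We obtain them by combining Proposition \ref{prop:RAAG} with a theorem of Fisher \cite{Fis}. Theorem \ref{thm:T} adapts spectral gap arguments familiar from \cite{GW97,LS04}.

\subsection{Future study}
Our results do not classify the groups with the ordinary denseness property. The following case remains open.

\begin{problem}
Can a cubulated hyperbolic group $G$ with $b_2^{(2)}(G)>0$ have the denseness property?
\end{problem}

By Theorem \ref{thm:main}, the approximating subgroups could not all be free. A related question is whether measure-preserving actions can be approximated by finite actions (property MD). This is known for $3$-manifold groups and virtually free-by-cyclic groups; see \cite{FW26} and its references.

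\subsection{Organization of article}
In Section \ref{sec:prelim} we pass from closed subsets of $\partial G$ to quasi-convex subsets of $G$. In Section \ref{sec:obstruction} we establish the two obstructions and prove Theorem \ref{thm:T}. In Section \ref{sec:cube} we construct F{\o}lner models. In Section \ref{sec:dense} we use them to approximate an arbitrary current, and we prove the remaining results.

\section{Subset currents and quasi-convex subsets}\label{sec:prelim}

Fix a word metric $d$ on $G$, and identify geodesics with their vertex sets. Let $B_r$ be the closed $r$-ball about $1$. For $Q\subset G$, let $N_r(Q)$ be its closed $r$-neighborhood and $Q(\infty)$ its limit set. We call $Q$ \emph{$b$-quasi-convex} if all geodesics between points of $Q$ lie in $N_b(Q)$. For $S\in\HS(\partial G)$, let $WC(S)$ be the union of the geodesic lines with both ends in $S$.

Choose an integer $\delta\geq1$ such that all triangles, including ideal ones, are $\delta$-slim, every $WC(S)$ is $\delta$-quasi-convex, and Gromov products satisfy
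\[ (x|z)_w\geq\min\{(x|y)_w,(y|z)_w\}-\delta,\qquad (x|y)_w\leq d(w,[x,y])\leq(x|y)_w+\delta. \]

We use the following facts from \cite[Sections 2 and 4]{Sas22}. The sets $\{S\mid g\in WC(S)\}$ are compact, and every compact subset of $\HS(\partial G)$ is covered by finitely many of them. The current $\eta_H$ is unchanged by conjugating $H$, and is multiplied by $k$ on passing to a subgroup of index $k$. For an infinite quasi-convex $J\leq G$, the map
\[ \iota_J\colon\SC(J)\to\SC(G),\qquad \iota_J(\mu)=\sum_{gJ\in G/J}g_*\mu, \]
is continuous and linear, and sends the counting current of $H\leq J$ to $\eta_H$. It is surjective if $J$ has finite index. In particular, the free denseness property passes from a finite index subgroup to $G$.

\subsection{Hyperbolic geometry background}

\begin{lemma}\label{lem:broken}
Let $c\geq0$, $\ell>4(c+\delta)$ and $n\geq3$. Suppose that $x_0,\dots,x_n\in G$ satisfy $(x_{i-1}|x_{i+1})_{x_i}\leq c$ for $0<i<n$ and $d(x_i,x_{i+1})\geq\ell$ for $0<i<n-1$. Then $d(x_0,x_n)>d(x_0,x_1)$, and every geodesic $[x_0,x_n]$ lies in the $(c+5\delta)$-neighborhood of $\bigcup_i[x_i,x_{i+1}]$.
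\end{lemma}
\begin{proof}
Induction on $i$ gives $(x_0|x_{i+1})_{x_i}\leq c+\delta$. Hence
\[ d(x_0,x_n)\geq d(x_0,x_1)+(n-2)\ell-2(n-1)(c+\delta)>d(x_0,x_1). \]
The same estimate from the other end gives $(x_0|x_n)_{x_i}\leq c+2\delta$. So each $x_i$ is within $c+3\delta$ of $[x_0,x_n]$, and the second claim follows because quadrilaterals are $2\delta$-slim.
\end{proof}

\begin{lemma}\label{lem:intersection}
If $Q_1,Q_2$ are $D$-quasi-convex and $a\geq D+2\delta$, then $N_a(Q_1)\cap N_a(Q_2)$ is $(a+2\delta)$-quasi-convex.
\end{lemma}
\begin{proof}
Let $x,y$ lie in the intersection, and let $z\in[x,y]$ be farther than $a+2\delta$ from both. By slimness of quadrilaterals, $z$ is within $2\delta$ of a geodesic with endpoints in $Q_i$. Thus $z\in N_a(Q_i)$ for $i=1,2$.
\end{proof}

For $Q\subset G$, consider the full subgraph of the Cayley graph on $N_b(Q)$. The intersections of $Q$ with the components of this subgraph are the \emph{$b$-pieces} of $Q$.

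\begin{lemma}\label{lem:local}
For every integer $b\geq0$ there are $\rho$ and $b'$ with the following property. If every geodesic of length at most $\rho$ with endpoints in $Q$ lies in $N_b(Q)$, then every $b$-piece of $Q$ is $b'$-quasi-convex.
\end{lemma}
\begin{proof}
Two points $x,y\in N_b(Q)$ with $d(x,y)\leq\rho-2b$ are joined in $N_b(Q)$ by a path of length at most $d(x,y)+4b$. Hence a shortest path in $N_b(Q)$ is a $(\rho-2b)$-local $(1,4b)$-quasi-geodesic. For large $\rho$, such a path stays uniformly close to a geodesic with the same endpoints, by the local-to-global principle and the stability of quasi-geodesics \cite[Chapter 3]{CDP90}.
\end{proof}

The following is a standard combination result; compare \cite{Git99}.

\begin{lemma}\label{lem:combine}
Let $H_1,H_2$ be residually finite quasi-convex subgroups of infinite index in $G$. After conjugating $H_2$, there are finite index subgroups $H_i'\leq H_i$ which generate a quasi-convex subgroup isomorphic to $H_1'*H_2'$.
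\end{lemma}
\begin{proof}
Both limit sets are proper closed subsets of $\partial G$. Choose $u\in G$ of infinite order with attracting point outside $\gL(H_1)$ and repelling point outside $\gL(H_2)$. Conjugating $H_2$ by a high power of $u$ makes the limit sets disjoint. Then there is $c$ with $(h_1|h_2)_1\leq c$ for all $h_i\in H_i$. Choose $H_i'$ so that its non-trivial elements are longer than $4(c+\delta)$. Now apply Lemma \ref{lem:broken} to the partial products of an alternating word, with the first and last points repeated.
\end{proof}

\subsection{Counting measures of quasi-convex subsets}

\begin{definition}\label{def:model}
A \emph{$b$-model} is a pair $(H,Q)$, where $H\leq G$ is a finitely generated free subgroup, possibly trivial, and $Q\subset G$ is a non-empty $H$-invariant $b$-quasi-convex set with $H\backslash Q$ finite. Put $\bd Q=\{x\in Q\mid xB_1\not\subset Q\}$. We say that $G$ \emph{has F{\o}lner models} if there is $D$ such that for every $\ep>0$ some $D$-model $(H,K)$ satisfies
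\[ \#(H\backslash\bd K)\leq\ep\,\#(H\backslash K). \]
\end{definition}

If $(H,Q)$ is a model, then $H$ is quasi-convex and $Q(\infty)=\gL(H)$. The model defines a $G$-invariant measure $\sigma_{H,Q}=\sum_{gH\in G/H}\delta_{gQ}$ on the space of non-empty subsets of $G$. For $1\in T\subset B_R$, let $[T]_R$ be the set of subsets whose intersection with $B_R$ is $T$. Then
\begin{equation}\label{eq:count}
\sigma_{H,Q}([T]_R)=\#\{Hx\in H\backslash Q\mid x^{-1}Q\cap B_R=T\}.
\end{equation}
For invariant measures which are finite on these sets, put
\[ \|\sigma-\sigma'\|_R=\sum_{1\in T\subset B_R}\bigl|\sigma([T]_R)-\sigma'([T]_R)\bigr|. \]
This is non-decreasing in $R$. We write $\sigma_n\to\sigma$ if $\|\sigma_n-\sigma\|_R\to0$ for all $R$. By invariance, convergence then holds on $\{Q\mid Q\cap B_R=T\}$ for every non-empty $T\subset B_R$.

For $\mu\in\SC(G)$, let $\mu^a$ be its push-forward by the Borel map $S\mapsto N_a(WC(S))$. Let $\mathcal T_L$ be the set of subsets of $G$ within Hausdorff distance $L$ of some $WC(S)$.

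\begin{lemma}\label{lem:limit}
Fix $L\geq a$. Let $\sigma_n=\sum_ic_{n,i}\sigma_{J_{n,i},Q_{n,i}}$ be finite non-negative combinations of measures of models with all $Q_{n,i}\in\mathcal T_L$. If $\sigma_n\to\mu^a$, then $\sum_ic_{n,i}\eta_{J_{n,i}}\to\mu$ in $\SC(G)$.
\end{lemma}
\begin{proof}
The currents in question are the push-forwards of $\sigma_n$ and $\mu^a$ by $Q\mapsto Q(\infty)$. Let $f\in C_c(\HS(\partial G))$. There is $r$ such that $f(Q(\infty))=0$ whenever $Q\in\mathcal T_L$ misses $B_r$.

Suppose that $Q,Q'\in\mathcal T_L$ meet $B_r$ and agree on $B_R$. A ray from $1$ to $\xi\in Q(\infty)$ lies in $N_C(Q)$, where $C$ depends only on $r,L,\delta$. Its point at distance $R-C$ from $1$ is therefore within $C$ of $Q'$. Hence it is within $C+L+\delta$ of a ray from $1$ to some $\xi'\in Q'(\infty)$. By symmetry, the Hausdorff distance between $Q(\infty)$ and $Q'(\infty)$ tends to $0$ uniformly as $R\to\infty$.

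Given $\ep>0$, we can thus choose $R$ so that $f(Q(\infty))$ varies by at most $\ep$ among the $Q\in\mathcal T_L$ with a given intersection with $B_R$. The upper limit of the difference between the integrals of $f$ is then at most $\ep\,\mu^a\{Q\mid Q\cap B_r\neq\emptyset\}$.
\end{proof}

\section{Obstructions to the denseness property}\label{sec:obstruction}

\subsection{$L^2$-Betti numbers}
Let $P$ be a group with a finite symmetric generating set $\Sigma$. We say that $P$ \emph{has free F{\o}lner sets} if for every $\ep>0$ there are a free subgroup $H$, of any rank, and a finite non-empty set $A\subset H\backslash P$ with $\sum_{s\in\Sigma}\#(As\setminus A)\leq\ep\#A$.

This does not depend on $\Sigma$. It passes to every finitely generated subgroup $P'$: split $A$ along the $P'$-orbits, whose stabilizers are free, and keep the part with the smallest ratio. Groups with F{\o}lner models and finitely generated free-by-cyclic groups have free F{\o}lner sets.

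The proof of the next lemma is a dimension count in the manner of Cheeger and Gromov. See \cite{Luc02} for von Neumann dimensions.

\begin{lemma}\label{lem:L2}
If $P$ is of type $F_\infty$ and has free F{\o}lner sets, then $b_i^{(2)}(P)=0$ for all $i\geq2$.
\end{lemma}
\begin{proof}
Take a resolution of $\CC$ by free modules $(\CC P)^{n_j}$. Extend the differentials $\partial_j$ to $\ell^2(P)^{n_j}$, and let $I_j$ be the closure of the image of $\partial_{j+1}$. Then
\[ b_i^{(2)}(P)=n_i-\dim_PI_{i-1}-\dim_PI_i. \]
For a finite set $A\subset H\backslash P$ with preimage $\tilde A\subset P$, put $V_j(A)=\ell^2(\tilde A)^{n_j}$. This is a Hilbert $H$-module of dimension $n_j\#A$. Comparing the traces of the orthogonal projections gives
\begin{equation}\label{eq:trace}
\dim_H(I_j\cap V_j(A))\leq\#A\cdot\dim_PI_j.
\end{equation}
There is $r$, independent of $H$ and $A$, such that $\partial_iV_i(A)\subset V_{i-1}(A^+)$, where $A^+$ is the $r$-neighborhood of $A$. Hence $Z=\ker\partial_i\cap V_i(A)$ satisfies
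\[ \dim_HZ\geq n_i\#A-\#A^+\cdot\dim_PI_{i-1}. \]

Now let $H$ be free. Over $\CC H$ our resolution is homotopy equivalent to one of length at most $1$. So there is a $\CC H$-linear chain homotopy $h$ with $\mathrm{id}=\partial h+h\partial$ in degrees $\geq2$. On the finitely generated summands supported on $\tilde A$ and $\tilde A^+$, it is given by finite matrices over $\CC H$, and so it is $\ell^2$-bounded there. Thus $z=\partial hz$ for $z\in Z$, which shows $Z\subset I_i$. With \eqref{eq:trace} we obtain
\[ b_i^{(2)}(P)\leq n_{i-1}\,\frac{\#(A^+\setminus A)}{\#A}, \]
and the right-hand side can be made arbitrarily small.
\end{proof}

\subsection{Property (T)}
Let $P\leq G$ have property (T), and let $\pi$ be a unitary representation of $P$ on a finite-dimensional space $V$. For $\mu\in\SC(G)$, let $P$ act on $L^2(\mu;V)$ by $(pf)(S)=\pi(p)f(p^{-1}S)$. Denote by $\mathcal Z_\pi$ the set of $\mu$ for which this action has no non-zero invariant vector.

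\begin{lemma}\label{lem:cone}
The set $\mathcal Z_\pi$ is a closed convex cone in $\SC(G)$.
\end{lemma}
\begin{proof}
By property (T) there are a finite set $\Sigma\subset P$ and $\kappa>0$ such that $\kappa\|f\|^2\leq\sum_{s\in\Sigma}\|sf-f\|^2$ in every unitary representation without non-zero invariant vectors. Since $C_c(\HS(\partial G);V)$ is dense in $L^2(\mu;V)$, we have $\mu\in\mathcal Z_\pi$ if and only if
\[ \kappa\int|f|^2\,d\mu\leq\sum_{s\in\Sigma}\int|sf-f|^2\,d\mu\qquad\text{for all }f\in C_c(\HS(\partial G);V). \]
These are closed linear conditions on $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:T}]
Note that $L^2(\eta_H;V)$ embeds equivariantly in $\ell^2(G/H;V)$.

(1). Take $P=G$ and $\pi$ trivial. Then $\eta_H\in\mathcal Z_\pi$ if $H$ has infinite index, and otherwise $\eta_H$ is a multiple of $\eta_G$. So the closure of $\SC_r(G)$ lies in $\mathcal Z_\pi\cup\mathbb R_{\geq0}\eta_G$. The current $\eta_G+\eta_{\langle g\rangle}$ is not a multiple of $\eta_G$. It is not in $\mathcal Z_\pi$ either, because the indicator function of the point $\partial G\in\HS(\partial G)$ is an invariant vector.

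(2). By Lemma \ref{lem:combine}, $G$ has a quasi-convex subgroup $J=P*\langle t\rangle$, where $P$ has finite index in the given subgroup and $t$ has infinite order. The group $P$ has property (T) and an irreducible finite-dimensional unitary representation $(\pi,V)$ with infinite image.

No finite index subgroup of $P$ fixes a non-zero vector of $V$, since the fixed space of its normal core is $P$-invariant. An invariant vector of $\ell^2(G/H;V)$ is supported on finite $P$-orbits, so it vanishes. Hence $\eta_H\in\mathcal Z_\pi$ for every $H$. By Lemma \ref{lem:cone}, it remains to find a current outside $\mathcal Z_\pi$.

Let $\Omega$ be the closure of $\pi(P)$ in $U(V)$, with Haar probability measure $m$. Let $J$ act on $\Omega$ by left translation through the retraction $J\to P$. Choose $v\in V$ and a small neighborhood $E$ of the identity with $\int_E\omega v\,dm(\omega)\neq0$.

Consider the Cayley graph of $J$ with respect to $t$ and generators of $P$. For $\omega\in\Omega$, delete each edge $(g,gt)$ with $g^{-1}\omega\notin E$, and call the result $X_\omega$. Then $X_{g\omega}=gX_\omega$, and each component of $X_\omega$ is a union of cosets of $P$. Every $t$-edge separates the Cayley graph. Therefore distinct components have disjoint limit sets, and each component $C$ contains $WC(C(\infty))$, taken in this Cayley graph. It follows that
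\[ \nu=\int_\Omega\ \sum_{C\text{ component of }X_\omega}\delta_{C(\infty)}\ dm(\omega) \]
is $J$-invariant and gives mass at most $1$ to $\{S\mid1\in WC(S)\}$. Thus $\nu\in\SC(J)$.

Let $S_\omega$ be the limit set of the component containing $P$. The restriction of $\nu$ to $\{S\mid S\supset\gL(P)\}$ is the law of $S_\omega$. On this set define the conditional expectation
\[ f(S)=\mathbb E[\,\omega v\mid S_\omega=S\,], \]
and put $f=0$ elsewhere. Since $S_{p\omega}=pS_\omega$ for $p\in P$, the vector $f\in L^2(\nu;V)$ is $P$-invariant. We have $t\gL(P)\subset S_\omega$ exactly when $\omega\in E$. So the integral of $f$ over $\{S\mid S\supset t\gL(P)\}$ equals $\int_E\omega v\,dm\neq0$, and $f\neq0$.

Finally put $\mu=\iota_J(\nu)$. Then $\mu\geq\nu$, and both measures are $P$-invariant. Hence $f\sqrt{d\nu/d\mu}$ is a non-zero invariant vector of $L^2(\mu;V)$, and $\mu\notin\mathcal Z_\pi$.

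The last assertion of the theorem is verified in the following example.
\end{proof}

\begin{example}
Let $\mathcal O$ be the ring of quaternions with coefficients in $\Z[\sqrt2]$. Let $P_n\leq\mathrm{GL}_{n+1}(\mathcal O)$ be the group preserving the form
\[ -\sqrt2\,|x_0|^2+|x_1|^2+\dots+|x_n|^2. \]
Galois conjugation embeds $P_n$ in the compact group $\mathrm{Sp}(n+1)$, and $P_n$ is a cocompact lattice in $\mathrm{Sp}(n,1)$. So $P_n$ is hyperbolic and residually finite, and for $n\geq2$ it has property (T) \cite{BHV08}. For $n\geq3$, the subgroup $P_2\leq P_n$ acts cocompactly on a proper totally geodesic subspace, so it is quasi-convex of infinite index. Both parts of Theorem \ref{thm:T} therefore apply to $P_n$.
\end{example}

\section{F{\o}lner models from special cube complexes}\label{sec:cube}

Let $\gG$ be a finite simplicial graph and $A_\gG$ its right-angled Artin group. A \emph{$\gG$-graph} is a non-empty set $Y$ with a partial bijection $y\mapsto yv$ for each vertex $v$ of $\gG$, subject to the following condition:
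\begin{quote}
if $v,w$ are adjacent in $\gG$, $s\in\{v^{\pm1}\}$, $t\in\{w^{\pm1}\}$, and $ys,yt$ are defined, then $(ys)t$ and $(yt)s$ are defined and equal.
\end{quote}
We view $Y$ as a labeled graph. The $\gG$-graphs are exactly the $1$-skeleta of cube complexes with a local isometry to the Salvetti complex of $A_\gG$. Label-preserving maps induce local isometries of these complexes. The labels of the closed paths at $y$ form a subgroup $\pi(Y,y)\leq A_\gG$, which is the fundamental group of the complex at $y$.

Products of $\gG$-graphs, with the diagonal action, are $\gG$-graphs, and
\[ \pi(X\times Y,(x,y))\subset\pi(X,x)\cap\pi(Y,y). \]
For finite $Y$, let $\beta(Y)$ be the proportion of points at which some $v^{\pm1}$ is undefined. Then $\beta(Y\times Y')\leq\beta(Y)+\beta(Y')$.

\subsection{Cutting along hyperplanes}

\begin{proposition}\label{prop:RAAG}
Let $q\colon A_\gG\to M$ be a homomorphism to an amenable group, and let $\ep>0$. There is a finite $\gG$-graph $Y$ with $\beta(Y)\leq\ep$ and $\pi(Y,y)\subset\ker q$ for all $y\in Y$.
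\end{proposition}
\begin{proof}
We use induction on the number $n$ of vertices of $\gG$. For $n=0$, take a point.

For each vertex $v$, let $\lk(v)$ be the full subgraph on the neighbors of $v$. Applying the induction hypothesis to $q|_{A_{\lk(v)}}$, we get a finite $\lk(v)$-graph $Y_v$ with $\beta(Y_v)\leq\ep/2n$. Make $Y_v$ a $\gG$-graph by letting all other generators act as the identity, and put $Y'=\prod_vY_v$. Then $\beta(Y')\leq\ep/2$. Moreover, for every $v$, a closed path in $Y'$ with all labels in $\lk(v)^{\pm1}$ has trivial image under $q$.

Regard $M$ as a $\gG$-graph by right multiplication, and put $Z=Y'\times M$. The hyperplane of a $v$-edge $(z,zv)$ of $Z$ consists of the edges $(z',z'v)$, where $z'$ is reached from $z$ by a path with labels in $\lk(v)^{\pm1}$. By the previous paragraph, these points $z'$ have distinct $Y'$-coordinates. So any two endpoints of edges of one hyperplane are joined by a path of length at most $k=\#Y'+1$.

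By amenability there is a finite non-empty set $\Phi\subset M$ such that all but a proportion $\ep/2$ of the elements $g\in\Phi$ satisfy $gq(w)\in\Phi$ for every word $w$ of length at most $k$. Call these elements \emph{deep}. Delete from $Z$ all edges of every hyperplane which has an edge with an endpoint outside $Y'\times\Phi$. Opposite sides of a square are deleted together, so the result is still a $\gG$-graph. The set $Y'\times\Phi$ is a union of its components, and we let $Y$ be this union.

No edge is deleted at a point $(y,g)$ with $g$ deep. Hence $\beta(Y)\leq\beta(Y')+\ep/2\leq\ep$. A closed path in $Y$ is closed in the $M$-coordinate, so its label lies in $\ker q$.
\end{proof}

\subsection{Lowering the cohomological dimension}
We use the following published results.
\begin{enumerate}
\item[(a)] A cubulated hyperbolic group has a finite index subgroup of the form $\pi(X,x)$, where $X$ is a finite connected $\gG$-graph for some $\gG$ \cite{Ago13,HW08}.
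\item[(b)] If $X$ is a finite $\gG$-graph, then $\pi(X,x)$ is a retract of a finite index subgroup of $A_\gG$ \cite[Section 6]{HW08}.
\item[(c)] Subgroups of $A_\gG$ are torsion-free and virtually RFRS \cite{Ago08}.
\item[(d)] Let $P$ be a non-trivial RFRS group of type $\mathrm{FP}_{n-1}(\QQ)$ with $\cd P=n$ and $b_n^{(2)}(P)=0$. Then there are a finite index subgroup $P'$ and an epimorphism $\chi\colon P'\to\Z$ with $\cd\ker\chi=n-1$ \cite[Theorem E]{Fis}.
\item[(e)] A torsion-free group $P$ with $\cd P\leq1$ is free \cite{Dun79}.
\end{enumerate}

\begin{proposition}\label{prop:folner}
Let $X$ be a finite connected $\gG$-graph, and suppose that $G=\pi(X,x)$ is a non-elementary hyperbolic group satisfying condition \textup{(2)} of Theorem \ref{thm:main}. Then $G$ has F{\o}lner models.
\end{proposition}
\begin{proof}
\emph{Step 1: one reduction of dimension.} Let $C$ be a finite connected $\gG$-graph with a label-preserving map to $X$, and let $P=\pi(C,c)$. Since this map is a local isometry, $P$ is conjugate in $A_\gG$ to a quasi-convex subgroup of $G$. It also has a finite classifying space.

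Suppose that $n=\cd P\geq2$. By hypothesis $b_n^{(2)}(P)=0$. By (c) and (d), there are a finite index subgroup $P'\leq P$ and $\chi\colon P'\to\Z$ with $\cd\ker\chi<n$. Let $r\colon A'\to P$ be a retraction given by (b). Let $N$ be the normal core in $A_\gG$ of the kernel of $\chi\circ r\colon r^{-1}(P')\to\Z$. Then $A_\gG/N$ is virtually abelian and $P\cap N\subset\ker\chi$.

Apply Proposition \ref{prop:RAAG} to $A_\gG\to A_\gG/N$. We get a finite $\gG$-graph $Y_C$ with $\beta(Y_C)$ as small as we wish. Since $N$ is normal, the group of each component of $C\times Y_C$ is conjugate to a subgroup of $P\cap N$. So it has $\cd<n$.

\emph{Step 2: iteration.} Fix $\ep>0$, and start with $Y$ a point on which all generators act trivially. Replace $Y$ by $Y\times\prod_CY_C$, where $C$ runs over the components of $X\times Y$ whose groups have $\cd\geq2$. Choose the $Y_C$ so that $\sum_C\beta(Y_C)\leq\ep/\cd G$. This lowers the largest dimension of the group of a component, as long as that dimension exceeds $1$.

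After fewer than $\cd G$ repetitions we have $\beta(Y)\leq\ep$, and by (e) every component of $X\times Y$ has free group. Call a vertex of $X\times Y$ \emph{incomplete} if some edge at its image in $X$ does not lift at that vertex. The proportion of incomplete vertices is at most $\ep$ in $X\times Y$, and hence in some component $C$.

\emph{Step 3: passage to the Cayley graph.} Let $\tilde C\subset\tilde X$ be the universal covers of the cube complexes. The subcomplex $\tilde C$ is convex, and the free group $H=\pi_1(C)\leq G$ acts on it cocompactly. Fix a vertex $o\in\tilde X$ and a number $r_1$ such that $Go$ is $r_1$-dense among the vertices. Put
\[ K=\{g\in G\mid d_{\tilde X}(go,\tilde C)\leq r_1\}, \]
where $d_{\tilde X}$ is the metric of the $1$-skeleton. The orbit map is a quasi-isometry, and $Ko$ is within Hausdorff distance $r_1$ of the vertex set of $\tilde C$. So $(H,K)$ is a $D$-model and $\#(H\backslash K)\geq\#C/c_1$, with $D$ and $c_1$ independent of $C$.

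If $g\in\bd K$, then $go$ is a bounded distance from both $\tilde C$ and its complement. It is therefore a bounded distance from a lift of an incomplete vertex. Thus $\#(H\backslash\bd K)\leq c_2\ep\#C$, with $c_2$ independent of $C$. Since $\ep$ is arbitrary, $G$ has F{\o}lner models.
\end{proof}

\section{Denseness property of rational subset currents}\label{sec:dense}

The approximation has two stages. First we cut a given current down to a F{\o}lner model, where only a free group acts, and realize the result by finitely many models. Then we attach loops to these models, so that they become close to the hulls of their limit sets. The quasi-convexity constants must not depend on the F{\o}lner model.

\begin{setting}\label{set}
In Subsections \ref{subsec:realize} and \ref{subsec:loops}, $G$ has F{\o}lner models with an integer constant $D\geq\delta$. Fix elements $u_1,u_2$ of infinite order with disjoint pairs of fixed points. There is an integer $c_0$ with $(v_1|v_2)_1\leq c_0$ for all $v_i\in\langle u_i\rangle$. Put
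\[ a=\max\{D,c_0\}+2\delta,\qquad b=a+2\delta,\qquad\lambda=2a+5\delta,\qquad U(S)=N_a(WC(S)). \]
Let $\rho,b'$ be given by Lemma \ref{lem:local} for this $b$. A constant is \emph{uniform} if it depends only on these data.
\end{setting}

\subsection{Approximation by models}\label{subsec:realize}

\begin{proposition}\label{prop:realize}
For every $\mu\in\SC(G)$, $R\in\mathbb N$ and $\ep>0$, there is a finite non-negative combination $\sigma$ of measures of $b'$-models with $\|\sigma-\mu^a\|_R<\ep$.
\end{proposition}
\begin{proof}
We may assume $\mu\neq0$. Put $m_0=\mu\{S\mid1\in U(S)\}$.

\emph{Step 1: cutting down.} Take a $D$-model $(H,K_0)$ with $\#(H\backslash\bd K_0)\leq\ep_0\#(H\backslash K_0)$, and put $K=N_a(K_0)$. By Lemma \ref{lem:intersection}, every set $U(S)\cap K$ is $b$-quasi-convex. Let $F\subset K$ be a set of representatives of $H\backslash K$. For $1\in T\subset B_R$ put
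\[ \tau(T)=\frac1{\#F}\sum_{f\in F}\mu\{S\mid f^{-1}(U(S)\cap K)\cap B_R=T\}. \]
If $fB_R\subset K$, then the term of $f$ equals $\mu^a([T]_R)$. Every other $f$ is within $R+a$ of $\bd K_0$. Hence
\[ \sum_T|\tau(T)-\mu^a([T]_R)|\leq2m_0\ep_0\,\#B_{R+a}. \]
We choose $\ep_0$ so that this is less than $\ep/2$.

\emph{Step 2: a finite $H$-set.} Put $R'=\max\{R,\rho\}+b$. Fix a free basis of $H$. Choose a ball $\Delta\subset H$ about $1$, with respect to this basis, so large that $W=\Delta F$ contains $FB_{R'}\cap K$. For each non-empty $p\subset W$ put
\[ w(p)=\mu\{S\mid U(S)\cap W=p\}<\infty. \]
For each basis element $t$ and each $q\subset W\cap tW$ we have
\begin{equation}\label{eq:match}
\sum_{p\,:\,p\cap tW=q}w(p)=\sum_{p\,:\,tp\cap W=q}w(p),
\end{equation}
where $p$ ranges over non-empty sets. For $q\neq\emptyset$ this is the invariance of $\mu$. The case $q=\emptyset$ follows, because the two sides have the same sum over all $q$.

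The system \eqref{eq:match} is finite and has integer coefficients. So it has non-negative rational solutions $w'$ arbitrarily close to $w$ and with the same support. Choose a positive integer $m$ such that $mw'$ is integral. Let $Z$ be a finite set with a label $p_z\subset W$ for each $z\in Z$, such that the label $p$ occurs $mw'(p)$ times. By \eqref{eq:match}, for each basis element $t$ there is a permutation $z\mapsto zt$ of $Z$ with
\begin{equation}\label{eq:glue}
p_z\cap tW=tp_{zt}\cap W.
\end{equation}
Since $H$ is free, these permutations define a right action of $H$. Equation \eqref{eq:glue} then also holds with $t^{-1}$ in place of $t$.

\emph{Step 3: the models.} Put
\[ Q_z=\bigcup_{h\in H}h(p_{zh}\cap F)\subset K, \]
so that $Q_{zh}=h^{-1}Q_z$. Let $h\in\Delta$ and $f\in F$. Every suffix of the reduced word of $h$ lies in $\Delta$. Applying \eqref{eq:glue} letter by letter, we see that $hf\in p_z$ if and only if $f\in p_{zh}$. Thus $Q_z\cap W=p_z$.

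Each label has the form $U(S)\cap W$. Hence on the $R'$-ball about any point of $K$, the set $Q_z$ agrees with a $b$-quasi-convex set $U(S)\cap K$. It follows that every geodesic of length at most $\max\{R,\rho\}$ with endpoints in $Q_z$ lies in $N_b(Q_z)$. By Lemma \ref{lem:local}, the $b$-pieces of $Q_z$ are $b'$-quasi-convex. Moreover, each piece agrees with $Q_z$ on the $R$-ball about each of its points.

The stabilizer $H_z$ of $z$ has finite index in $H$ and acts on $Q_z$ with finitely many orbits. Choose one $z$ in each $H$-orbit of $Z$, and one piece in each $H_z$-orbit of pieces of $Q_z$. Denote these finitely many pieces by $Q_i$, and their stabilizers in the corresponding $H_z$ by $H_i$. The free group $H_i$ acts on the connected graph $N_b(Q_i)$ with finite quotient, so it is finitely generated. Thus $(H_i,Q_i)$ is a $b'$-model.

\emph{Step 4: counting.} The map $H_zhf\mapsto(zh,f)$ identifies $\bigsqcup_iH_i\backslash Q_i$ with the set of pairs $(z',f)\in Z\times F$ such that $f\in p_{z'}$. Put $\sigma=(m\#F)^{-1}\sum_i\sigma_{H_i,Q_i}$. By \eqref{eq:count},
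\[ \sigma([T]_R)=\frac1{\#F}\sum_{f\in F}\ \sum_{p\,:\,f^{-1}p\cap B_R=T}w'(p). \]
With $w$ in place of $w'$, the right-hand side is $\tau(T)$. Taking $w'$ close enough to $w$ completes the proof.
\end{proof}

\subsection{Attaching loops}\label{subsec:loops}
The models just constructed may have dead ends, which their limit sets do not detect. We call $x\in Q$ a \emph{tip} of $Q$ if $(y|z)_x>a$ for all $y,z\in Q$ at distance at least $\lambda$ from $x$.

\begin{lemma}\label{lem:tip}
Let $x\in Q\subset G$.
\begin{enumerate}
\item If $x^{-1}Q$ agrees with some $U(S)$ on $B_{\lambda+2a}$, then $x$ is not a tip.
\item If $x$ is a tip, then there is $i\in\{1,2\}$ such that $(y|xv)_x\leq\lambda$ for all $y\in Q$ and $v\in\langle u_i\rangle$.
\item Let $C$ be a non-empty $\delta$-quasi-convex set, and suppose that $x$ maximizes $d(\cdot,C)$ on $Q$. Then $x$ is a tip or $d(x,C)\leq a+4\delta$.
\end{enumerate}
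\end{lemma}
\begin{proof}
(1). A geodesic line in $xWC(S)$ has a point within $a$ of $x$. The two points $y,z$ of the line at distance $\lambda+a$ from that point belong to $Q$. They are at distance at least $\lambda$ from $x$, and $(y|z)_x\leq a$.

(2). Otherwise there are $y_i\in Q$ and $v_i\in\langle u_i\rangle$ with $(y_i|xv_i)_x>\lambda$ for $i=1,2$. Then $d(x,y_i)>\lambda$, so $(y_1|y_2)_x>a$. This gives $(v_1|v_2)_1>a-2\delta\geq c_0$, a contradiction.

(3). Suppose that $d(x,C)>a+4\delta$ and that $x$ is not a tip, as witnessed by $y,z$. Fix $p\in C$. After exchanging $y$ and $z$ if necessary, $(y|p)_x\leq a+\delta$. For every $q\in C$ we have $(p|q)_x\geq d(x,C)-2\delta>a+2\delta$, and therefore $(y|q)_x\leq a+2\delta$. Hence
\[ d(y,q)\geq\lambda+d(x,C)-2(a+2\delta)=d(x,C)+\delta. \]
This contradicts the maximality of $x$.
\end{proof}

\begin{proposition}\label{prop:loops}
There is a uniform $L\geq a$ with the following property. Let $(H,Q)$ be a $b'$-model with $\theta$ orbits of tips. Then there are an integer $k\geq1$ and a model $(J,Q')$ with $Q'\in\mathcal T_L$ such that
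\[ \Bigl\|\frac1k\sigma_{J,Q'}-\sigma_{H,Q}\Bigr\|_R\leq2\theta\,\#B_R\qquad\text{for all }R. \]
\end{proposition}
\begin{proof}
Put $\ell=4(\lambda+\delta)+1$. Fix powers $w_i$ of $u_i$ such that all non-trivial elements of $\langle w_i\rangle$ have length at least $\ell$. Since $H$ is residually finite and $H\backslash Q$ is finite, there is a subgroup of some finite index $k$ whose non-trivial elements move every point of $Q$ by at least $\ell$. Passing to it multiplies both $\sigma_{H,Q}$ and $\theta$ by $k$. So we may assume that $H$ itself has this property, and prove the claim with $k=1$.

\emph{Step 1: the group.} Let $E$ be a maximal $H$-invariant set of tips with pairwise distances at least $\ell$. Every tip is within $\ell$ of $E$. For $y\in E$, choose $w_y\in\{w_1,w_2\}$ by Lemma \ref{lem:tip} (2), constant on $H$-orbits, and put $g_y=yw_yy^{-1}$. Then $hg_yh^{-1}=g_{hy}$ for $h\in H$.

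Let $J$ be the abstract free product of $H$ with one copy of $\langle g_y\rangle$ for each $H$-orbit in $E$. It is a free group of finite rank with a natural map to $G$. Every $\gamma\in J\setminus H$ has the form
\[ \gamma=g_{y_1}^{n_1}\cdots g_{y_s}^{n_s}h,\qquad s\geq1,\quad y_j\in E,\quad y_j\neq y_{j+1},\quad n_j\neq0,\quad h\in H. \]
Put $\gamma_j=g_{y_1}^{n_1}\cdots g_{y_j}^{n_j}$. For $x,x'\in Q$ consider the sequence
\[ x,\quad y_1,\quad\gamma_1y_1,\quad\gamma_1y_2,\quad\gamma_2y_2,\quad\dots,\quad\gamma_sy_s,\quad\gamma x'. \]
Its steps alternate between steps inside a translate $\gamma_jQ$ and right multiplications by $w_{y_j}^{n_j}$. All steps except the first and the last have length at least $\ell$. By the choice of $w_y$, the Gromov product at each intermediate point is at most $\lambda$. Lemma \ref{lem:broken} gives
\begin{equation}\label{eq:far}
d(x,\gamma x')>d(x,y_1)\geq d(x,E).
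\end{equation}
In particular $\gamma Q\cap Q=\emptyset$. So $J$ embeds in $G$, and $Q'=JQ$ satisfies $J\backslash Q'=H\backslash Q$.

Each segment of the broken geodesic through our sequence is uniformly close to a translate $\gamma_jQ$ or to a set $\gamma_{j-1}y_j\langle w_{y_j}\rangle=\gamma_{j-1}\langle g_{y_j}\rangle y_j$. All these sets lie in $Q'$. By Lemma \ref{lem:broken} again, $Q'$ is quasi-convex with a uniform constant. Thus $(J,Q')$ is a model.

\emph{Step 2: the estimate.} By \eqref{eq:far}, $Q'$ and $Q$ agree on $xB_R$ whenever $x\in Q$ and $d(x,E)\geq R$. The remaining points of $Q$ form at most $\theta\,\#B_R$ orbits. The required estimate follows from \eqref{eq:count}.

\emph{Step 3: the hull.} The group $J$ is infinite. Indeed, otherwise $Q$ would be finite and without tips, contradicting Lemma \ref{lem:tip} (3) for a single distant point $C$. Put $C=WC(\gL(J))$. Since $Q'$ is uniformly quasi-convex and has limit set $\gL(J)$, the set $C$ lies in a uniform neighborhood of $Q'$.

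Conversely, the $J$-invariant function $d(\cdot,C)$ attains its maximum on $Q'$ at some $x\in Q$. By Lemma \ref{lem:tip} (3), either this maximum is at most $a+4\delta$, or $x$ is a tip. In the second case $x$ is within $\ell$ of some $y\in E$. Since $C\supset yWC(\gL(\langle w_y\rangle))$, the distance $d(y,C)$ is uniformly bounded. Hence $Q'\in\mathcal T_L$ for a uniform $L$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
The implication $(1)\Rightarrow(2)$ is trivial.

$(2)\Rightarrow(3)$. Suppose $c_n\eta_{H_n}\to\eta_G$ with $H_n$ free and infinite. Fix a geodesic line in $G$. Every $S$ close to $\partial G$ contains points close to its two ends. So there are an integer $r\geq3\delta$ and an open neighborhood $O$ of the point $\partial G\in\HS(\partial G)$ such that $B_1\subset N_r(WC(S))$ for all $S\in O$.

Put $K_n=N_r(WC(\gL(H_n)))$. By Lemma \ref{lem:intersection}, $(H_n,K_n)$ is an $(r+2\delta)$-model. The set $A=\{S\mid1\in N_r(WC(S))\}$ is compact, and
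\[ \#(H_n\backslash K_n)\geq\eta_{H_n}(O),\qquad\#(H_n\backslash\bd K_n)\leq\eta_{H_n}(A\setminus O). \]
Weak-$\ast$ convergence gives $\liminf c_n\eta_{H_n}(O)\geq1$ and $c_n\eta_{H_n}(A\setminus O)\to0$. Hence $G$ has F{\o}lner models.

$(3)\Rightarrow(1)$. A virtually free group has the free denseness property by \cite[Theorem 5.8]{KN13}. So assume that every free quasi-convex subgroup has infinite index.

We first check that the closure of $\SC_f(G)$ is closed under addition. Let $H_1,H_2$ be non-trivial free quasi-convex subgroups. By Lemma \ref{lem:combine}, every current $c_1\eta_{H_1}+c_2\eta_{H_2}$ lies in $\iota_J(\SC(J))$ for a free quasi-convex subgroup $J$. By \cite[Theorem 5.8]{KN13} and the continuity of $\iota_J$, this set lies in the closure of $\SC_f(G)$.

Now let $\mu\in\SC(G)$, and adopt Setting \ref{set}. Proposition \ref{prop:realize} gives combinations of measures of $b'$-models
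\[ \sigma_n=\sum_ic_{n,i}\sigma_{H_{n,i},Q_{n,i}}\to\mu^a. \]
Let $\theta_{n,i}$ be the number of orbits of tips of $Q_{n,i}$. By Lemma \ref{lem:tip} (1), a tip contributes in \eqref{eq:count} to a set $[T]_{\lambda+2a}$ of $\mu^a$-measure zero. Therefore
\[ \sum_ic_{n,i}\theta_{n,i}\leq\|\sigma_n-\mu^a\|_{\lambda+2a}\to0. \]
Apply Proposition \ref{prop:loops} to each model. The new combinations still converge to $\mu^a$, and all their sets lie in $\mathcal T_L$ for a single $L$. By Lemma \ref{lem:limit}, $\mu$ is a limit of finite sums of elements of $\SC_f(G)$. Hence $\mu$ lies in the closure of $\SC_f(G)$.

Finally, (3) implies that every quasi-convex subgroup has free F{\o}lner sets. Such a subgroup is hyperbolic, hence of type $F_\infty$, and Lemma \ref{lem:L2} gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The implication $(1)\Rightarrow(2)$ is part of Theorem \ref{thm:criterion}. Assume (2). By fact (a) of Section \ref{sec:cube} and Proposition \ref{prop:folner}, some finite index subgroup of $G$ has F{\o}lner models. By Theorem \ref{thm:criterion} this subgroup has the free denseness property, and so does $G$.
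\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:examples}]
The groups in (1) are cubulated by \cite{KM12,BW12} in the cocompact case and by \cite{Wis21} otherwise. An infinite quasi-convex subgroup of such a group is virtually the fundamental group of a compact aspherical orientable $3$-manifold. Its $L^2$-Betti numbers therefore vanish in degrees $\geq2$ by \cite{LL95}, and Theorem \ref{thm:main} applies.

A virtually free-by-cyclic hyperbolic group satisfies condition (2) of Theorem \ref{thm:main}. Indeed, each quasi-convex subgroup has a finite index subgroup with free F{\o}lner sets, so Lemma \ref{lem:L2} applies. The groups in (2) are cubulated by \cite{HW15}. Those in (3) are cubulated by \cite{Wis21} and virtually free-by-cyclic by \cite{HW10,KL24}. Finally, a cubulated hyperbolic group with $\cd G\leq2$ and $b_2^{(2)}(G)=0$ is virtually free-by-cyclic by \cite{Ago13} and \cite[Theorem 1.1]{KL24}. Together with Theorem \ref{thm:main}, this proves the last assertion.
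\end{proof}

\end{document}
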